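\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Minimal hypersurfaces of index one and the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed $(n+1)$-manifold, $3\leq n+1\leq 7$, contains connected, two-sided, virtually embedded minimal hypersurfaces of Morse index one and arbitrarily large volume for every bumpy metric, provided the largest residually finite quotient of its fundamental group is not virtually free. For an arbitrary metric the same holds with index at most one. This extends a theorem of Marques and Neves on enlargeable manifolds. For residually finite groups and $n+1\geq5$ the hypothesis is optimal up to finite covers. The hypersurfaces can be chosen geometrically distinct unless the group virtually splits with expanding vertex groups. In high dimensions distinctness can fail: we construct a compactly enlargeable $15$-manifold with a bumpy metric in which all two-sided closed minimal hypersurfaces of index one have the same image.
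\end{abstract}

\maketitle

\section{Introduction}

We study how the fundamental group of a closed Riemannian manifold controls its minimal hypersurfaces of Morse index one. Hypersurfaces are smooth, closed and connected unless we say otherwise.

Let $(M^{n+1},g)$ be closed and connected, $3\leq n+1\leq 7$. The metric is bumpy if no immersed minimal hypersurface has a nontrivial Jacobi field, a generic condition by \cite{white}. For such metrics min-max theory gives a two-sided embedded minimal hypersurface of index one (\cite{mn-index}, \cite{zhou}). This applies in every finite cover of $M$. An immersion that lifts to an embedding in a finite cover is called virtually embedded.

Marques and Neves \cite[Theorem 1.1]{mn} proved that these hypersurfaces have unbounded volume when $M$ is compactly $n$-enlargeable. This means that, for every $r$, some finite cover has a Lipschitz map of nonzero degree to the round sphere $S^{n+1}_r$ that does not increase $n$-volumes. They asked whether the hypersurfaces can be chosen geometrically distinct, rather than coverings of finitely many. They showed that they can in dimension three and for certain fiberings, and they singled out locally symmetric spaces with property (T) as an open case.

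Our first theorem replaces enlargeability by a condition on $\Gamma=\pi_1(M)$ alone, and it applies to every metric. Let $\Gamma_\infty$ be the intersection of the finite index subgroups of $\Gamma$. Finite groups count as virtually free.

\begin{thm}\label{main}
Let $M^{n+1}$ be a closed manifold, $3\leq n+1\leq 7$, such that $\Gamma/\Gamma_\infty$ is not virtually free. For every metric $g$ and every $\lambda>0$ there is a two-sided, virtually embedded minimal hypersurface in $(M,g)$ of index at most one and volume at least $\lambda$. If $g$ is bumpy, it can be chosen of index exactly one.
\end{thm}

Compactly $n$-enlargeable manifolds satisfy the hypothesis (Proposition \ref{enlargeable}); we do not know whether the converse holds. The hypothesis is also satisfied by every manifold whose fundamental group is residually finite and not virtually free. The next theorem shows that free groups are true exceptions, whatever the manifold.

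\begin{thm}\label{free}
Let $M^{n+1}$ be a closed manifold, $5\leq n+1\leq7$, whose fundamental group is free, possibly trivial. There are a nonempty open set of metrics on $M$ and a constant $C$ such that, for these metrics, every two-sided immersed minimal hypersurface of index at most one has volume at most $C$.
\end{thm}

Since torsion-free, virtually free groups are free \cite{stallings}, the two theorems give a characterization.

\begin{cor}
Let $5\leq n+1\leq 7$ and let $\Gamma$ be residually finite and torsion-free. Every bumpy metric on $M$ has two-sided, virtually embedded minimal hypersurfaces of index one with unbounded volumes if and only if $\Gamma$ is not free. If torsion is allowed, this holds for every bumpy metric on every finite cover of $M$ if and only if $\Gamma$ is not virtually free.
\end{cor}

We turn to geometric distinctness. Call a finitely generated subgroup $V\subset\Gamma$ \emph{expanding} if, for a fixed finite generating set of $V$, the Cayley graphs of its images in the finite quotients of $\Gamma$ have Cheeger constants bounded away from zero. This is property $(\tau)$ for $V$ relative to those quotients \cite{lubotzky}. Finite subgroups are expanding.

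\begin{thm}\label{distinct}
Let $g$ be a bumpy metric on a closed manifold $M^{n+1}$, $3\leq n+1\leq7$. At least one of the following holds.
\begin{itemize}
\item[(i)] There are two-sided, virtually embedded minimal hypersurfaces $\psi_i:\Sigma_i\to M$ of index one whose images satisfy ${\rm vol}_g(\psi_i(\Sigma_i))\to\infty$.
\item[(ii)] A finite index subgroup of $\Gamma$ acts on a tree, with finite quotient, so that every vertex stabilizer is an expanding subgroup of $\Gamma$.
\end{itemize}
\end{thm}

\begin{cor}\label{examples}
Alternative {\rm (i)} holds for every bumpy metric in each of these cases.
\begin{itemize}
\item[(a)] A finite index subgroup of $\Gamma$ has a homomorphism to a residually finite amenable group, and no restriction of this homomorphism to a finite index subgroup factors through a free group.
\item[(b)] $\Gamma$ is virtually RFRS in the sense of \cite{agol}, and is not virtually free.
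\end{itemize}
\end{cor}

Case (a) covers every manifold whose group is residually finite, amenable and not virtually cyclic. It also covers the manifolds of \cite[Theorem 1.4]{mn}, where the hypersurfaces were stated to be immersed.

Groups with property (T) satisfy (ii). For the symmetric metric we can still produce distinct hypersurfaces.

\begin{thm}\label{symmetric}
A closed locally symmetric space of nonpositive curvature and dimension at most seven, whose fundamental group has property {\rm (T)}, contains two-sided, virtually embedded minimal hypersurfaces of index at most one whose images have unbounded volumes.
\end{thm}

Without a restriction on the dimension, the question of Marques and Neves has a negative answer.

\begin{thm}\label{counterexample}
Let $N$ be a closed manifold covered by $SL_m(\mathbb R)/SO(m)$, $m\geq5$, with its symmetric metric. There is a bumpy metric on $N\times S^1$, conformal to a product, in which every two-sided immersed minimal hypersurface of index at most one is a covering of one of two slices $N\times\{t\}$. The finite coverings of one slice are strictly stable, and those of the other have index one.
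\end{thm}

Such $N$ exist \cite{borel}, and $N\times S^1$ is compactly enlargeable \cite{gl}. For $m=5$ it has dimension $15$. It contains index one hypersurfaces of unbounded volume, and they all have the same image.

We do not decide whether distinctness can fail on a compactly $n$-enlargeable manifold with $4\leq n+1\leq7$. By Theorem \ref{distinct} an example would satisfy (ii). We also do not know Theorem \ref{free} in dimension four.

As in Song \cite{song-existence,song-dichotomy} and in \cite{mn}, we cut along stable hypersurfaces. Instead of comparing widths, we show that the index one hypersurface in each piece carries all the finite quotients of the fundamental group of the piece. This is a relative of Frankel's theorem \cite{frankel}; see Li and Zhang \cite{li-zhang} for a related statement. The passage from small pieces to virtually free groups is familiar from positive scalar curvature \cite{cll}. The link between the index and the spectrum of coverings comes from \cite{mn}. Theorem \ref{counterexample} rests on a version for hypersurfaces of Matsushima's formula \cite{matsushima}. For another use of spectral gaps in the study of minimal submanifolds of locally symmetric spaces, see Fr\k{a}czyk and Lowe \cite{fl}.

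Section 2 collects the results we use. Theorem \ref{main} is proved in Section 3, and Theorems \ref{distinct} and \ref{symmetric} in Section 4. Sections 5 and 6 contain the proofs of Theorems \ref{free} and \ref{counterexample}.

\section{Preliminaries}

We write $|\Sigma|$ for the volume of the induced metric. For a two-sided minimal hypersurface, $L=\Delta+|A|^2+{\rm Ric}(\nu,\nu)$ is the Jacobi operator and $Q(u)=-\int uLu$ is the index form. We have
\begin{equation}\label{cutoff}
Q(\eta u)=\int |\nabla\eta|^2u^2-\eta^2uLu.
\end{equation}
Stability is preserved in both directions by finite coverings of two-sided hypersurfaces, and passing to a finite covering does not decrease the index.

If $T$ is an embedded minimal hypersurface, let $\hat T$ be $T$ itself if $T$ is two-sided, and its two-sided double cover otherwise. Then $\hat T$ is virtually embedded: in the one-sided case, use the double cover of $M$ dual to $T$. We call $T$ a \emph{wall} if $\hat T$ is stable, and we call $|\hat T|$ its \emph{weight}.

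In (A)--(D) the dimension satisfies $3\leq n+1\leq7$.

\smallskip
(A) \cite[Proposition 3.1]{mn}. Let $\Omega$ be compact and orientable, with a bumpy metric and with stable minimal boundary, possibly empty. Its interior contains a two-sided embedded minimal hypersurface of index one and volume at most $W(\Omega)$. Here $W(\Omega)$ is the min-max width of the sweepouts of $\Omega$ by mod $2$ boundaries that go from $\partial\Omega$ to $0$.

\smallskip
(B) \cite{ss}, \cite{sharp}. Let $g_j\to g$ smoothly, and let $S_j$ be embedded $g_j$-minimal hypersurfaces of bounded volume and index at most one. A subsequence converges in Hausdorff distance to an embedded $g$-minimal hypersurface $S$. If the $S_j$ are two-sided, then $S$ is two-sided of index at most one, or is a wall. If the $S_j$ are walls, then $S$ is a wall, the convergence is locally graphical, and the weights converge. In particular a bumpy metric has finitely many walls of weight below a given bound.

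\smallskip
(C) \cite[Proposition 4.2]{mn}. For a bumpy metric, only finitely many sets of volume below a given bound are images of two-sided, virtually embedded minimal hypersurfaces of index one.

\smallskip
(D) Complete two-sided stable minimal immersions in $\mathbb R^{n+1}$ are flat (\cite{cl}, \cite{clms}, \cite{mazet}, and \cite{hlw} for $n+1=7$). By blow-up, two-sided stable minimal immersions in a manifold of bounded geometry satisfy $|A|(x)\min\{1,d_\Sigma(x,\partial\Sigma)\}\leq C$. We use this only in Section 5.

\smallskip
(E) \cite[Section 3]{white}. In any dimension, let $U$ be open, and consider the metrics conformal to a given one that agree with it to infinite order outside $U$. For a generic such metric, every immersed minimal hypersurface that meets $U$ is nondegenerate.

\smallskip
(F) \cite{serre}. A group acting on a tree has a subgroup of index at most two that acts without inversions. If a group acts without inversions, its quotient by the subgroup generated by the vertex stabilizers is free.

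\section{Minimal hypersurfaces of large volume}

\begin{prop}\label{surjective}
Let $\Omega$ be a compact connected manifold with minimal boundary, $3\leq\dim\Omega\leq7$. Let $S\subset{\rm int}(\Omega)$ be a two-sided, embedded, unstable minimal hypersurface. If ${\rm int}(\Omega)$ contains no wall of weight less than $2|S|$, then $\pi_1(S)$ maps onto every finite quotient of $\pi_1(\Omega)$.
\end{prop}

\begin{proof}
Deforming $S$ by its first eigenfunction gives a tubular neighborhood $U$ with $|\partial U|<2|S|$, such that the mean curvature vector of $\partial U$ points strictly away from $S$. Suppose that $\pi_1(S)$ does not map onto the finite quotient $G$. In the corresponding regular cover $\hat\Omega$, the preimage of $U$ has components $U_1,\dots,U_k$ with $k\geq2$.

For each $i$, minimize $P(E)={\bf M}(\partial E)$ among the sets $E\subset\hat\Omega$ that contain $U_i$ and are disjoint from the other $U_j$. The part of $\partial E$ in $\partial\hat\Omega$ is counted. The hypersurfaces $\partial U_j$ and $\partial\hat\Omega$ are barriers. By regularity and the maximum principle, each boundary component of a minimizer is either a component of $\partial\hat\Omega$ or a two-sided stable minimal hypersurface in the interior.

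We use the inequalities
\begin{align*}
P(E\cap F)+P(E\cup F)&\leq P(E)+P(F),\\
P(E\setminus F)+P(F\setminus E)&\leq P(E)+P(F).
\end{align*}
By the first there is a unique smallest minimizer $E_i$, so $G$ permutes the $E_i$. By the second, $E_i\setminus E_j$ is again a minimizer for $j\neq i$. Hence the $E_i$ have disjoint interiors.

Since $\hat\Omega$ is connected and $k\geq2$, $\partial E_1$ has an interior component $T$. Two translates of $T$ under $G$ cannot cross, so by the maximum principle they are equal or disjoint. Therefore $T$ covers an embedded hypersurface $T_0\subset{\rm int}(\Omega)$, which is a wall.

Let $G_1$ be the stabilizer of $U_1$. The image of $T$ in $\hat\Omega/G_1$ is a boundary component of $E_1/G_1$. It is thus two-sided and covers $\hat T_0$. We get
$$|\hat T_0|\leq P(E_1)/|G_1|\leq P(U_1)/|G_1|=|\partial U|<2|S|,$$
a contradiction.
\end{proof}

If $g$ is bumpy, let $\mathcal M(M,g)$ be the set of two-sided embedded minimal hypersurfaces of index one. Otherwise, let it consist of the walls and the two-sided embedded minimal hypersurfaces of index at most one.

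\begin{prop}\label{tree}
Let $M$ be closed and orientable, $3\leq\dim M\leq7$, and suppose that the elements of $\mathcal M(M,g)$ have bounded volume. Then $\pi_1(M)$ acts on a tree, with finite quotient and finitely generated vertex stabilizers, as follows. For each vertex stabilizer $V$ there are $S\in\mathcal M(M,g)$ and a conjugate $H$ of the image of $\pi_1(S)$ such that, in every finite quotient of $\pi_1(M)$, the image of $V$ lies in the image of $H$. If $g$ is bumpy, then also $H\subset V$.
\end{prop}

\begin{proof}
A finite disjoint family of walls cuts $M$ into \emph{pieces}, the metric completions of the components of its complement. Its preimage in the universal cover has a dual tree, whose vertex stabilizers are the conjugates of the images of the fundamental groups of the pieces. Let $c$ bound $|\hat S|$ for $S\in\mathcal M(M,g)$.

If $g$ is bumpy, take a maximal disjoint family of walls of weight at most $2c$. By (A), each piece contains some $S\in\mathcal M(M,g)$, and Proposition \ref{surjective} applies to it. This proves the bumpy case.

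In general, let $g_j\to g$ be bumpy, and cut $M$ along a maximal disjoint family of $g_j$-walls of weight at most $c+1$.

We claim that the number of walls adjacent to one piece is bounded independently of $j$. If not, by (B) and after passing to a subsequence, some piece $\Omega_j$ is adjacent to three walls that converge to the same $g$-wall $T$. For large $j$ they are disjoint graphs over $T$ or $\hat T$. They are therefore ordered, or nested if $T$ is one-sided. A piece adjacent to the middle one lies between it and one of the other two, and cannot be adjacent to the third. This proves the claim.

So the boundaries of the pieces have bounded volume. Sweeping out each piece by the superlevel sets of a small perturbation of a fixed Morse function on $M$, we get $W(\Omega)\leq\Lambda$ for all pieces, with $\Lambda$ independent of $j$. By (A) each piece $\Omega$ contains a two-sided $g_j$-minimal hypersurface $S_\Omega$ of index one with $|S_\Omega|\leq\Lambda$.

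By (B), for large $j$ no $g_j$-wall has weight in $(c+1,2\Lambda]$. Hence Proposition \ref{surjective} applies to each $S_\Omega$. By (B) again, for large $j$ each $S_\Omega$ lies in a tubular neighborhood of some $S\in\mathcal M(M,g)$. The image of $\pi_1(S_\Omega)$ is then contained in a conjugate of the image of $\pi_1(S)$. The tree associated with any such $j$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the conclusion fails. Then the elements of $\mathcal M(M',g)$ have volume bounded uniformly over all finite covers $M'$. By the monotonicity formula their diameters in $M'$ are less than some $D$. So the image of the fundamental group of each of them is generated by loops of length at most $3D$ in $M'$.

Only finitely many conjugacy classes of $\Gamma$ contain such short loops. Choose a normal subgroup $\Gamma'$ of finite index, with $M'$ orientable, that avoids those classes which are not in $\Gamma_\infty$. Then the image of $\pi_1(S)$ lies in $\Gamma_\infty$ for all $S\in\mathcal M(M',g)$. Note that $\Gamma_\infty$ is also the intersection of the finite index subgroups of $\Gamma'$. By Proposition \ref{tree}, $\Gamma'$ acts on a tree with all vertex stabilizers in $\Gamma_\infty$.

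By (F) there are $\Gamma''\subset\Gamma'$ of index at most two and a normal subgroup $K\subset\Gamma_\infty$ of $\Gamma''$ such that $\Gamma''/K$ is free. Free groups are residually finite, so $K=\Gamma_\infty$. Thus $\Gamma/\Gamma_\infty$ is virtually free, a contradiction.
\end{proof}

\begin{prop}\label{enlargeable}
If $M$ is compactly $n$-enlargeable, then $\Gamma/\Gamma_\infty$ is not virtually free.
\end{prop}

\begin{proof}
Suppose that $\pi_1(M_0)/\Gamma_\infty$ is free for an orientable finite cover $M_0$. Realize the quotient map by a map from $M_0$ to a wedge of circles, and cut $M_0$ along the preimage of one regular value in each circle. The resulting pieces lift isometrically to every finite cover $M'$ of $M_0$.

Let $f:M'\to S_r^{n+1}$ be $n$-volume nonincreasing. Its Jacobian is at most one. For each cutting hypersurface $Y\subset M'$, the isoperimetric inequality gives a filling $C_Y$ of $f_\#Y$ whose mass is bounded independently of $r$ and $M'$. For each piece $\Omega$, the current $f_\#\Omega-\sum_{Y\subset\partial\Omega}\pm C_Y$ is an $(n+1)$-cycle of bounded mass. It vanishes if $r$ is large. Adding over the pieces gives $\deg f=0$.
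\end{proof}

\section{Geometrically distinct hypersurfaces}

\begin{proof}[Proof of Theorem \ref{distinct}]
Suppose that (i) fails. By (C), the two-sided, virtually embedded hypersurfaces of index one have finitely many images. Identifying the points of such a hypersurface at which the co-oriented germs coincide gives a covering onto a two-sided immersion. By unique continuation this immersion is determined by the image. Hence there are two-sided unstable minimal immersions $P_1,\dots,P_q$ such that each of our hypersurfaces covers one of them.

For $\Gamma'$ normal of finite index in $\Gamma$, let $P_a(\Gamma')$ be the covering of $P_a$ defined by the kernel of $\pi_1(P_a)\to\Gamma/\Gamma'$. Its index does not decrease when $\Gamma'$ shrinks. So we can choose a normal subgroup $\Gamma_0$ of finite index, with orientable cover $M_0$, such that for each $a$ either $P_a(\Gamma_0)$ has index at least two, or every $P_a(\Gamma')$ has index one.

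Let $S\in\mathcal M(M_0,g)$ cover $P_a$. The embedding $S\to M_0$ factors through a covering $S\to P_a(\Gamma_0)$, so $S=P_a(\Gamma_0)$. Thus $\mathcal M(M_0,g)$ has bounded volume, and Proposition \ref{tree} gives an action of $\Gamma_0$ on a tree. Let $V$ be a vertex stabilizer, with associated $S$ and $H\subset V$.

For $\Gamma'\subset\Gamma_0$, the covering $S'=P_a(\Gamma')$ of $S$ has index one. Its deck group is the image of $H$ in $\Gamma/\Gamma'$, which is also the image of $V$. Let $u>0$ satisfy $Lu=\mu u$ on $S$, with $\mu>0$. As in \cite[Proposition 4.1]{mn}, \eqref{cutoff} gives
$$Q(uv)=\int_{S'}u^2(|\nabla v|^2-\mu v^2).$$
Since the index is one, the first nonzero eigenvalue of the Laplacian of $S'$ is at least $\mu\min u^2/\max u^2$. A uniform spectral gap for regular coverings of a closed manifold implies a uniform lower bound for the Cheeger constants of the Cayley graphs of the deck groups (\cite{brooks}, \cite[Section 4.3]{lubotzky}). The generators of $H$ are fixed words in those of $V$, so $V$ is expanding.
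\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
An expanding subgroup has finite image under every homomorphism from $\Gamma$ to a residually finite amenable group. Otherwise the F{\o}lner sets of the image would inject into large finite quotients and contradict expansion. Suppose that (ii) holds.

In case (a) we may pass to a finite cover first, and assume that the homomorphism $\rho$ is defined on $\Gamma$. The vertex stabilizers fall into finitely many conjugacy classes and have finite images. By residual finiteness, on some finite index subgroup $\rho$ kills all vertex stabilizers. By (F), $\rho$ virtually factors through a free group, a contradiction.

In case (b) let $V$ be an infinite subgroup of $\Gamma$. By the definition of RFRS there is a finite index subgroup $\Gamma_1$, which we may take normal, such that $V\cap\Gamma_1$ has nonzero image in $H_1(\Gamma_1,\mathbb Q)$. So $V$ has infinite image in a virtually abelian quotient of $\Gamma$ and is not expanding. Thus the vertex stabilizers are finite. Since $\Gamma$ is virtually torsion-free, it is virtually free by (F).
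\end{proof}

To recover \cite[Theorem 1.4]{mn}, let $M_\phi$ be a mapping torus whose fiber $F$ has $b_1(F)>0$. Let $B$ be $H_1(F,\mathbb Z)$ modulo torsion, and map $\pi_1(M_\phi)$ to the polycyclic group $B\rtimes\mathbb Z$. The two projections define classes in $H^1$ with coefficients in $\mathbb Q$ and $B_{\mathbb Q}$. In the Wang sequence, their product in $H^2(M_\phi,B_{\mathbb Q})$ is the image of the identity of $H^1(F,B_{\mathbb Q})={\rm End}(B_{\mathbb Q})$. It is nonzero, because the image of $\phi^*-1$ consists of trace-free maps. It stays nonzero under pull-back by maps of nonzero degree, while free groups have no second cohomology. So case (a) applies.

\begin{proof}[Proof of Theorem \ref{symmetric}]
After passing to a finite cover, $M=\Gamma\backslash X$ is orientable, with $X=G/K$ and $\Gamma\subset G$. Here $G$ is connected and center-free and, in these dimensions, simple of higher rank. Suppose that all the images in question have volume at most $c$.

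Let $\Gamma'$ be normal of finite index in $\Gamma$, with cover $M'$. Proposition \ref{tree} applies to $M'$. By property (T), a subgroup of index at most two of $\Gamma'$ fixes a vertex. Hence there is $S\in\mathcal M(M',g)$ such that the image of $\pi_1(S)$ has index at most two in every finite quotient of $\Gamma'$. This image is Zariski dense in $G$. Indeed, by reduction modulo maximal ideals of a finitely generated ring, a polynomial that vanishes on it vanishes on a finite index subgroup of $\Gamma'$, and the Borel density theorem applies.

Let $\tilde S\subset X$ be a component of the preimage of $S$. After applying an element of $\Gamma$, it meets a fixed compact set. Let $\Delta$ be its stabilizer in $G$ and let $H=\Delta\cap\Gamma$. By unique continuation, $|\tilde S/H|$ is the volume of the image of $S$ in $M$, so it is at most $c$. By the monotonicity formula, $\tilde S/H$ has bounded diameter in $H\backslash X$. So $H$ is generated by elements of bounded displacement. It therefore belongs to a finite list $H_1,\dots,H_l$ of Zariski dense subgroups that does not depend on $\Gamma'$.

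The Lie algebra of $\Delta$ is a proper ideal, so $\Delta$ is discrete. Moreover, there is a neighborhood of the identity that meets trivially every discrete subgroup containing some $H_i$. Otherwise a limit of such subgroups would have a nonzero ideal as Lie algebra and would equal $G$, contradicting the Zassenhaus lemma \cite{raghunathan}. Combined with the monotonicity formula, this gives $c_1>0$, independent of $\Gamma'$, such that
$$|\tilde S/\Delta'|\geq c_1[\Delta:\Delta']$$
for every torsion-free subgroup $\Delta'\subset\Delta$ of finite index.

Let $h$ commensurate $\Gamma$, with $\Gamma'\subset h\Gamma h^{-1}$. Then $M'\to h\Gamma h^{-1}\backslash X\cong M$ is another Riemannian covering. The image of $S$ under it also has volume at most $c$. Hence $\Delta\cap h\Gamma h^{-1}$ has index at most $k=\lceil c/c_1\rceil$ in $\Delta$, and $\gamma^{k!}\in h\Gamma h^{-1}$ for all $\gamma\in H$.

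Fix $\gamma_i\in H_i\setminus\{1\}$. The lattice $\Gamma$ is arithmetic, so its commensurator is dense \cite{margulis}. Since $\gamma_i^{k!}$ is not central and $\Gamma$ is discrete, there is $h_i$ in the commensurator with $\gamma_i^{k!}\notin h_i\Gamma h_i^{-1}$. Choosing $\Gamma'\subset\bigcap_i h_i\Gamma h_i^{-1}$ gives a contradiction.
\end{proof}

\section{Free fundamental groups}

We put all the topology of $M$ in a small region of a round sphere. The use of handles of low index to obtain mean convexity is in the spirit of Lawson and Michelsohn \cite{lm}. Fix $q\in S^{n+1}$ and let $r$ be the distance to $q$. We write $\dv_P$ for the divergence along an $n$-plane $P$.

\begin{prop}\label{metric}
Let $M^{n+1}$ be closed, $n+1\geq5$, with free fundamental group. There is a two-sided embedded hypersurface $Y$, possibly empty or disconnected, with simply connected components, such that the following holds. For every small $s>0$ there are a metric $g_s$, a vector field $Z$ and a compact domain $K$ with $Y\subset{\rm int}(K)$ such that:
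\begin{itemize}
\item[(i)] $M\setminus{\rm int}(K)$ is isometric to $\{r\geq s\}\subset S^{n+1}$, and there $Z=\sin r\,\partial_r$;
\item[(ii)] $Y$ is a strictly stable minimal hypersurface, and in a product neighborhood with $Y=\{t=0\}$ we have $\partial_t\perp Y$, $Z=2t\partial_t$ and $\dv_PZ\geq c(t^2+|\nabla^Pt|^2)$;
\item[(iii)] $\dv_PZ>0$ for all $n$-planes at points of $K\setminus Y$.
\end{itemize}
\end{prop}

\begin{proof}
Map $M$ to a wedge of circles by a $\pi_1$-isomorphism, and let $Y$ be the preimage of one regular value in each circle. Discard the components of $Y$ along a maximal tree of the dual graph. Then $W=M\setminus Y$ is connected, and the fundamental groups of $W$ and of the components of $Y$ map trivially to $\pi_1(M)$.

Span generators of the groups of the components of $Y$ by disjoint embedded discs transverse to $Y$. Perform ambient surgery on $Y$ along innermost subdiscs until all the discs are used. As $n\geq4$, each surgery kills a loop of $Y$ and creates no new generator. The set $W$ remains connected, with trivial image in $\pi_1(M)$. At the end the components of $Y$ are simply connected. By van Kampen's theorem $\pi_1(W)$ injects in $\pi_1(M)$, so it is trivial.

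Remove a ball from $W$. By \cite[Theorem 8.1]{milnor}, the resulting simply connected cobordism is built on the boundary sphere without handles of index $0$ or $1$. Reverse the Morse function and attach a cylinder to the sphere. We get a proper function $u\geq0$ on $M$ minus a point, with $u=t^2$ near $Y$, whose other critical points are nondegenerate of index at most $n-1$. The set $\{u\geq1\}$ is $S^n\times[1,\infty)$, and $u$ is the second coordinate there.

Choose a metric $h$ that is the standard product on the cylinder and equals $dt^2+\cosh^2t\,g_Y$ near $Y$. At the nondegenerate critical points require the eigenvalues of $\nabla^2u$ to be $-1$ or $n+1$. At those points $\tr_P\nabla^2u\geq2$ for all $P$. Near $Y$ we have $\tr_P\nabla^2u\geq c(t^2+|\nabla^Pt|^2)$.

Let $Z=\nabla^hu$. In the metric $e^{2\varphi(u)}h$,
$$\dv_PZ=\tr_P\nabla^2u+n\varphi'(u)|\nabla u|^2,$$
with the right side computed in $h$. Take $\varphi'$ equal to a large constant on $[0,1]$ and positive on $[1,2]$. Take $e^{\varphi}=1/\cosh(u-b)$ for $u\geq2$, where $b>2$. The metric closes up smoothly, and the proposition holds with $K=\{u\leq2\}$ and $\tan(s/2)=e^{2-b}$.
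\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Let $g$ be close to $g_s$. By the implicit function theorem, after pulling back by a diffeomorphism close to the identity we may assume that $Y$ is $g$-minimal and $\partial_t\perp Y$. Let $\mathcal Y$ be the set of tangent planes of $Y$. The function
$$\dv_P(t\partial_t)=\langle\nabla^Pt,\partial_t^P\rangle+t\dv_P\partial_t$$
vanishes to second order on $\mathcal Y$. So the inequalities in (ii) and (iii) persist, uniformly for $g$ near $g_s$.

Let $\beta>0$ be a smooth function that is constant on $K$ and is a nonincreasing function of $r$ outside $K$. Choose it independent of $s$ for $r\geq1/2$, with $\beta\geq cr^{-5/2}$ and $r\beta'\geq-\frac52\beta$ on $[s,1/2]$. On this last region, in the metric $g_s$,
$$\dv_P(\beta Z)\geq\beta\,(n\cos r-5/2)\geq c\,r^{-5/2}.$$
For a minimal hypersurface $\Sigma$ put $a(\Sigma)=|\Sigma\cap\{r\geq1/2\}|$. If $g$ is close enough to $g_s$, the first variation formula gives
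\begin{equation}\label{mass}
\beta(s)\int_{\Sigma\cap K}\dv_\Sigma Z+\int_{\Sigma\cap\{s\leq r\leq1/2\}}r^{-5/2}\leq C\,a(\Sigma),
\end{equation}
with $C$ independent of $s$.

\medskip
{\bf Claim:} For every small $s$ there is a neighborhood of $g_s$ on which $a(\Sigma)$ is bounded, for $\Sigma$ two-sided of index at most one.
\medskip

If not, there are $s_j\to0$, metrics $g_j$ for which \eqref{mass} holds and which converge to the round metric away from $q$, and hypersurfaces $\Sigma_j$ with $a_j=a(\Sigma_j)\to\infty$. Two disjoint regions of $\Sigma_j$ cannot both be unstable. By (D), after passing to a subsequence, there is a point $p$ such that the curvatures of the $\Sigma_j$ are locally bounded away from $\{p,q\}$.

By \eqref{mass}, a subsequence of the varifolds $\Sigma_j/a_j$ converges to a nonzero stationary varifold $\mathcal V$ in $S^{n+1}\setminus\{q\}$. Its mass in the balls of radius $\tau$ about $p$ and $q$ is $O(\tau^{5/2})$, by monotonicity and \eqref{mass}. So there are cutoff functions $\eta\to1$, supported away from $\{p,q\}$, with $\int|\nabla\eta|^2d\mathcal V\to0$.

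For $v\in\mathbb R^{n+2}$, let $X_v$ be its projection to the sphere. On minimal hypersurfaces of the round sphere $L\langle X_v,\nu\rangle=n\langle X_v,\nu\rangle$, as in Simons \cite{simons}. In any metric $L\langle X,\nu\rangle$ is a universal expression in $\nu$, $A$, $\mathcal L_Xg$ and $\nabla\mathcal L_Xg$. So the identity holds on $\Sigma_j$ up to $o(1)$ on the support of $\eta$. By \eqref{cutoff},
$$a_j^{-1}Q(\eta\langle X_v,\nu\rangle)\to\int(|\nabla^P\eta|^2-n\eta^2)\langle v,\nu\rangle^2d\mathcal V.$$
These quadratic forms in $v$ have at most one negative eigenvalue. Letting $\eta\to1$, we see that $\int\langle v,\nu\rangle^2d\mathcal V$ has rank one. Thus $\nu=\pm e$ almost everywhere for a fixed $e$, and $\mathcal V$ is carried by the tangent planes of the equator $e^\perp$.

Fix a point of the support of $\mathcal V$ other than $p$ and $q$. Near it, $\Sigma_j$ contains at least $ca_j$ disjoint intrinsic balls of a fixed small radius. The integral of $1-\langle\nu,e\rangle^2$ over their union is $o(a_j)$. So on at least half of them, which we call good, the integral is uniformly $o(1)$.

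Consider a pointed limit of $\Sigma_j$ centered in good balls. It is complete away from $\{p,q\}$ and contains an open piece of the equator. By unique continuation it covers $e^\perp\setminus\{p,q\}$, which is simply connected. Fix a compact connected unstable domain $D\subset e^\perp\setminus\{p,q\}$ that is large enough. For large $j$, every good ball then lies in a subset of $\Sigma_j$ that is a small graph over $D$. Two such subsets are equal or disjoint, and each contains a bounded number of good balls. Since $a_j\to\infty$, we obtain two disjoint unstable domains in $\Sigma_j$. This proves the claim.

\medskip
It remains to bound $|\Sigma\cap K|$. If $a(\Sigma)=0$, then by \eqref{mass} $\Sigma$ covers a component of $Y$, and so equals it. Suppose $a(\Sigma)>0$. Let $\eta$ vanish on $K\cup\{r\leq2s\}$ and equal one for $r\geq3s$, with $|\nabla\eta|\leq C/s$. By \eqref{mass},
$$Q(\eta)\leq(Cs^{1/2}-n/2)\,a(\Sigma)<0$$
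if $s$ is small. Fix such an $s$. The part of $\Sigma$ in $K\cup\{r<2s\}$ is stable, so by (D) its curvature is bounded on $K$.

The components of $Y$ are compact and simply connected. Hence there are $\tau,R>0$ with the following property: if all tangent planes on an intrinsic ball of radius $R$ in $\Sigma$ are within $\tau$ of $\mathcal Y$, then $\Sigma$ is a graph over a component of $Y$. This is excluded by $a(\Sigma)>0$. So every point of $\Sigma$ whose tangent plane is within $\tau$ of $\mathcal Y$ is joined, by a path near $Y$ of length at most $R$, to a point where the distance to $\mathcal Y$ equals $\tau$.

By \eqref{mass} and the claim, the part of $\Sigma\cap K$ where the distance to $\mathcal Y$ is at least $\tau/2$ has bounded volume. By the curvature bound, the points at distance $\tau$ are covered by a bounded number of small intrinsic balls. The set of points reached from these balls by the paths above has bounded volume, again by the curvature bound. Hence $|\Sigma|$ is bounded.
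\end{proof}

\section{A metric with a single hypersurface of index one}

Identify the tangent space of $SL_m(\mathbb R)/SO(m)$ with the trace-free symmetric matrices, with inner product $\tr(XY)$. The curvature tensor is $R(X,Y,Z,W)=\tr([X,Y][Z,W])$, so that $R(X,Y,X,Y)\leq0$. Let $n=\dim N$ and let $g_0=g_N+dt^2$. For a hypersurface of $N\times S^1$ put $A=\nabla\nu$, $H=\tr A$, $\phi=\langle\nu,\partial_t\rangle$ and $f=|\nabla t|=\sqrt{1-\phi^2}$.

\begin{prop}\label{matsushima}
On a two-sided hypersurface of $(N\times S^1,g_0)$ we have ${\rm Ric}(\nu,\nu)=-mf^2$. There is a tangent vector field $\mathcal X$ with $|\mathcal X|\leq Cf|A|$ and
$$\dv\mathcal X\leq2|A|^2-\frac{m^2-4}{2}f^2+C|H|f|A|,$$
where $C$ depends only on $m$.
\end{prop}

\begin{proof}
Let $\xi$ be the component of $\nu$ tangent to $N$, so $|\xi|=f$. We may assume $\xi={\rm diag}(x_1,\dots,x_m)$. The form $R_\xi=R(\xi,\cdot,\xi,\cdot)$ has eigenvalues $0$ and $-(x_a-x_b)^2$, $a<b$. Since $\sum x_a=0$, its trace is $-mf^2$. Since $x_a^2\leq\frac{m-1}mf^2$, we also get
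$$|R_\xi|^2=m\sum x_a^4+3f^4\leq(m+2)f^2.$$

Let $\{E_i\}$ be an orthonormal basis of the symmetric matrices. For any matrix $K$ we have $\sum E_iKE_i=\frac12(K^T+\tr(K)I)$. For $K$ antisymmetric this gives $\sum_i|[E_i,K]|^2=(m+2)|K|^2$. Applying this to $K=[\xi,E_l]$ and summing in $l$, we get $|R(\cdot,\cdot,\xi,\cdot)|^2=m(m+2)f^2$.

Let $B_{ijl}=R(e_i,e_j,\nu,e_l)$, where $\{e_i\}$ is an orthonormal frame of the hypersurface. Then
$$|B|^2=m(m+2)f^2-2|R_\xi|^2\geq(m^2-4)f^2.$$

Next, let $k=\sum\kappa_iE_i\otimes E_i$ be a symmetric two-tensor on $N$, and put $k_{abcd}=\sum\kappa_i(E_i)_{ab}(E_i)_{cd}$. Then
$$-\sum_{i,j}\kappa_i\kappa_j|[E_i,E_j]|^2=-2\Big|\sum\kappa_iE_i^2\Big|^2+2\sum k_{abcd}k_{bcda}\leq2|k|^2.$$
Taking for $k$ the restriction of $A$ to $TN$, we obtain $R_{ijkl}A_{ik}A_{jl}\leq2|A|^2$.

Define $\mathcal X=B_{ijl}A_{jl}e_i$. The tensor $R$ is parallel, and the Codazzi equation reads $\nabla_iA_{jl}-\nabla_jA_{il}=-B_{ijl}$. Therefore
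$$\dv\mathcal X=R_{ijkl}A_{ik}A_{jl}+R_{\nu i\nu l}A_{ij}A_{jl}-HR_{\nu j\nu l}A_{jl}-\tfrac12|B|^2.$$
The second term is nonpositive, and the proposition follows.
\end{proof}

For $m\geq5$ we have $(m^2-4)/4>m$. The same computation therefore shows that $Q(1)<0$ on every two-sided minimal hypersurface of $N$.

\begin{proof}[Proof of Theorem \ref{counterexample}]
Below, $c$ and $C$ depend only on $m$. We take $\ell$ large and $\delta$ small. Let $S^1=\mathbb R/8\pi\ell\mathbb Z$, and set
$$\rho_0=\delta\cos(t/4\ell),\qquad h=-\rho_0',\qquad\lambda=-\rho_0''.$$
Thus $\lambda\geq c\delta\ell^{-2}$ for $|t|\leq4\ell$.

Let $g=e^{2\rho/n}g_0$ with $\rho=\rho_0+\rho_1$, where $\rho_1$ vanishes to infinite order on the slices $t=0$ and $t=4\pi\ell$. These slices are minimal. Their Jacobi operators are, up to a constant factor, $\Delta+\lambda(0)$ and $\Delta-\lambda(0)$. By property (T) the finite covers of $N$ have a uniform spectral gap \cite{lubotzky}. So for small $\delta$ all finite coverings of the two slices are nondegenerate, of index one and zero respectively. By (E) we can choose $\rho_1$ so that $g$ is bumpy and
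$$|\nabla\rho_1|+|\nabla^2\rho_1|\leq h^2.$$

Let $\Sigma$ be a two-sided $g$-minimal hypersurface of index at most one. We compute in the metric $g_0$ and take all integrals over $\Sigma$ with the weight $e^\rho$. Then $H=-\langle\nabla\rho,\nu\rangle$, and \eqref{cutoff} holds with
$$L=\Delta_\rho+|A|^2-mf^2-\nabla^2\rho(\nu,\nu),\qquad\Delta_\rho=\Delta+\langle\nabla\rho,\nabla\,\cdot\rangle.$$
Translation in $t$ gives $\Delta_\rho t=\partial_t\rho$ and $L\phi=-\nabla^2\rho(\partial_t,\nu)$. So we can write
\begin{equation}\label{potential}
L\phi=\lambda\phi+e,\qquad L1=\lambda+q,
\end{equation}
where $|e|\leq h^2$ and $q\geq|A|^2-(m+\delta)f^2-h^2$.

Put $\tilde h=-\partial_t\rho$, which lies between $h/2$ and $2h$. For every Lipschitz function $\beta$ on $S^1$,
\begin{equation}\label{flux}
\int\beta'(t)f^2=\int\beta(t)\tilde h.
\end{equation}
It follows that the push-forward of the measure $f^2e^\rho d\Sigma$ by $t$ has the form $\Phi(t)\,dt$, where $-\Phi'$ is the push-forward of $\tilde he^\rho d\Sigma$. Thus $\Phi$ is continuous at $0$, and it is nonincreasing in $|t|$ on each half of $[-4\pi\ell,4\pi\ell]$.

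If $\Phi(0)=0$, then $f\equiv0$ and $\tilde h\equiv0$ on $\Sigma$, so $\Sigma$ covers one of the two slices. We assume $\Phi(0)>0$ and derive a contradiction.

For a Lipschitz function $\psi(t)$ define
$$D(\psi)=\int\psi^2(|A|^2+f^2),\qquad E(\psi)=\int\psi'^2f^2=\int|\nabla\psi|^2.$$
Taking $\beta=\psi^2h$ in \eqref{flux} gives
\begin{equation}\label{hardy}
\int\psi^2h^2\leq C\delta(D+E).
\end{equation}
Integrate the inequality of Proposition \ref{matsushima} against $\psi^2e^\rho$. Since $|H|\leq|\nabla\rho|\leq C\delta$, we get
$$\frac{m^2-4}4\int\psi^2f^2\leq\int\psi^2|A|^2+C\delta D+C\sqrt{DE}.$$
As $(m^2-4)/4>m$, this and \eqref{hardy} imply, for small $\delta$,
\begin{equation}\label{coercive}
\int\psi^2q\geq cD(\psi)-CE(\psi).
\end{equation}
In particular $Q(\psi)\leq CE(\psi)-cD(\psi)$ when $\psi$ is supported in $|t|\leq4\ell$.

\medskip
\emph{Decay of $\Phi$.} Let $\psi_0=\max\{1-|t|/\ell,0\}$. By the monotonicity of $\Phi$,
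$$D(\psi_0)\geq\frac13\int_{-\ell}^\ell\Phi\,dt=\frac{\ell^2}3E(\psi_0)>0.$$
So $Q(\psi_0)<0$ for large $\ell$. The translates $\psi_0(t\mp2\ell)$ are $Q$-orthogonal to $\psi_0$. As the index is at most one, $Q$ is nonnegative on them. This gives
\begin{equation}\label{decay}
\Phi(\pm3\ell)\leq C\ell^{-2}\Phi(\pm\ell).
\end{equation}

Let $\chi$ equal one for $|t|\leq3\ell$, vanish for $|t|\geq4\ell$, and be linear in between. From now on $D=D(\chi)>0$, $E=E(\chi)$ and $V=\int\chi^2$. By \eqref{decay} and \eqref{flux},
$$\Phi(0)\leq2(\Phi(0)-\Phi(3\ell))\leq C\delta\ell^{-1}V.$$
Hence
\begin{equation}\label{flat}
\int\chi^2f^2\leq C\delta V.
\end{equation}
Also $E\leq C\ell^{-3}(\Phi(\ell)+\Phi(-\ell))$ by \eqref{decay}, while $D\geq\ell(\Phi(\ell)+\Phi(-\ell))$. Put $F=E+\int\chi^2h^2$. Using \eqref{hardy} and $|h|\leq\delta/\ell$, we obtain
\begin{equation}\label{errors}
F\leq C(\ell^{-4}+\delta)D,\qquad F\leq C(\ell^{-2}+\delta)\,\delta\ell^{-2}V.
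\end{equation}

\medskip
\emph{Two negative directions.} For $(a,b)\neq(0,0)$ let $w=a+b\phi$. By \eqref{cutoff} and \eqref{potential},
$$Q(\chi w)=\int|\nabla\chi|^2w^2-\int\chi^2\big(\lambda w^2+a^2q+abq\phi+bwe\big).$$
By \eqref{potential} we have $q\phi=e-\Delta_\rho\phi$. Since $|\nabla\phi|\leq|A|$, integration by parts gives
$$\Big|\int\chi^2q\phi\Big|\leq\int\chi^2h^2+2\sqrt{DE}.$$
Together with \eqref{coercive}, this yields
$$Q(\chi w)\leq-\int\chi^2\lambda w^2-ca^2D+C(a^2+b^2)F.$$

If $|a|\geq|b|/2$, the right side is negative by the first inequality in \eqref{errors}. If $|a|\leq|b|/2$, then $|w|\geq|b|/3$ wherever $f\leq1/2$. By \eqref{flat}, that set carries at least half of $V$. Thus $\int\chi^2\lambda w^2\geq cb^2\delta\ell^{-2}V$, and the right side is negative by the second inequality in \eqref{errors}. So $\Sigma$ has index at least two. This contradiction proves the theorem.
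\end{proof}

In these dimensions min-max hypersurfaces may have a singular set of codimension seven. Allowing such hypersurfaces does not affect the conclusion. The singular set has zero capacity, and finite index then gives $|A|\in L^2$. So each integration by parts above, and each test function, is justified by the usual cutoff argument.

\end{document}
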